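\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Fr}{\mathsf{U}}
\newcommand{\Mop}{\mathbf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mul}{\mathsf{mult}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Mat}{\mathsf{Mat}}

\begin{document}

\title[Frobenius intertwiners by telescoping]{Frobenius intertwiners for $q$-hypergeometric equations by telescoping}
\author{Claude}
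\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov's theorem states that the quantum difference equation of $T^*\mathbb{P}^{n-1}$ has a $p$-adic Frobenius intertwiner whose constant term is a product of Koblitz's $q$-gamma functions. We give a short elementary proof. The intertwiner is written down as a sum of $p$ explicit power series in the $q$-derivative. The intertwining relation is a telescoping sum, and the series converge because the equation is nilpotent modulo $(p,q-1)$. The argument covers every prime and all parameters in $\Z_p$. It works over $\Z_p[[q-1]]$, so Dwork's intertwiner is obtained by setting $q=1$.
\end{abstract}

\maketitle

{\small
\noindent{\it Key words\/}: Frobenius structures, $q$-difference equations, $p$-adic $q$-gamma function

\noindent{\it 2020 Mathematics Subject Classification\/}: 12H25 (33D15, 33E50, 39A13)\par}

\section{Introduction}

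\subsection{The $q$-deformed Frobenius intertwiner}
The quantum difference equation of $X=T^*\mathbb{P}^{n-1}$ is a $q$-hypergeometric equation of order $n$ with parameters $h$ and $\ba=(a_1,\dots,a_n)$. Let $\tilde\Psi(h,\ba,q,z)$ be its fundamental solution, normalized by $q$-gamma functions. The main theorem of Smirnov's paper \cite[Theorem 5.2]{Sm} concerns the series
$$
\Fr(h,\ba,q,z)=\tilde\Psi(ph,p\ba,q,z)\,\tilde\Psi(h,\ba,q^p,z^p)^{-1}
$$
for $(h,\ba)\in\Z_p^{n+1}$ and $|q-1|_p<1$. It says that $\Fr$ is an invertible matrix whose entries are limits of rational functions in the Gauss norm, and that its constant term is multiplication by the $K$-theory class
\begin{equation}\label{gamma}
\prod_{j=1}^n\frac{\Gamma_{p,q}(px+ph-pa_j)}{\Gamma_{p,q}(px-pa_j)\,\Gamma_{p,q}(ph)} .
\end{equation}
This note contains a new proof of that result, stated below as Theorem \ref{main}.

\subsection{The method}
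Put $\delta f=\frac{f(qz)-f(z)}{q-1}$. The two equations to be compared are given by the operators
$$
A(\delta)-zB(\delta)\qquad\text{and}\qquad A(\delta)-z^pB(\delta),
$$
with the same polynomials $A$ and $B$. The product \eqref{gamma} is a power series $g$ in $\frac{q^{px}-1}{q-1}$ with integral coefficients. Multiplying $g$ by explicit rational functions we get series $g_0=g,g_1,\dots,g_{p-1}$ for which
\begin{equation}\label{idea}
\big(A(\delta)-zB(\delta)\big)\sum_{r=0}^{p-1}z^rg_r(\delta)=g(\delta)\big(A(\delta)-z^pB(\delta)\big).
\end{equation}
On the left all terms but two cancel, and those two are matched with the right side by the functional equation of $\Gamma_{p,q}$. Modulo $(p,q-1)$ the second equation is $\delta^n=0$, so power series in $\delta$ converge on the corresponding system. The sum in \eqref{idea}, reduced modulo that equation, is the intertwiner.

\subsection{Earlier work}
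The proof in \cite{Sm} takes a different route. It uses the shift operators of quantum $K$-theory \cite[Theorem 8.2.20]{Ok} to study $\Fr$ at all roots of unity of $p$-power order. It then passes from divisibility by $(q^{p^l}-1)/(q-1)$ to congruences modulo $p^s$, a step which calls for a bound on the quotient that is uniform in $l$ and in the degree in $z$. None of these steps occurs here, and no lemma of \cite{Sm} is used. The one result we quote is the continuity of $\Gamma_{p,q}$ \cite{Ko}, and it serves only to name the constant term.

For $q=1$ the intertwiners are due to Dwork \cite{Dw69,Dw90}. Their constant terms are computed in \cite{Ke} by way of $A$-hypergeometric systems; for the quantum connections of toric Fano varieties see \cite{BPS}. For $q\ne1$, Vargas-Montoya \cite{VM} treated certain equations of order one and Shirai \cite{Sh} treated the Legendre family. Both work over $\Z_p[[q-1]]$. The $(p,q-1)$-adic norm and the use of $\delta$ to reach $q=1$ appear in \cite{VM}.

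Several other ingredients are known. Comparing the coefficient of index $pd+r$ of one hypergeometric series with the coefficient of index $d$ of another, which is the origin of the series $g_r$, goes back to \cite{Dw69}. Treating the $p$-adic gamma function as an analytic function of an exponent is in the spirit of the Boyarsky principle \cite{Dw83,Lo}. The finite product \eqref{finite} is computed in the appendix of \cite{Sm}. The binomial series in Lemma \ref{interp} is the usual way to interpolate iterates, as in \cite{Po}.

\section{$q$-hypergeometric systems and vertex functions}\label{setup}

Let $p$ be any prime, $\Omega$ the completed algebraic closure of $\Q_p$, and $\hat E_p$ the completion of $\Omega(z)$ for the Gauss norm. In this section $(h,\ba)\in\Z_p^{n+1}$ and $q\in\Omega$ with $0<|q-1|_p<1$. We recall the objects of \cite{Sm} in a fixed basis.

\subsection{}
Let $Df(z)=f(qz)$. The $q$-hypergeometric operator with parameters $(h,\ba,q,z)$ is
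$$
\prod_{j=1}^n(1-q^{-a_j}D)-z\prod_{j=1}^n(1-q^{h-a_j}D).
$$
The parameter sets $(ph,p\ba,q,z)$ and $(h,\ba,q^p,z^p)$ lead to the same shift $D$ and the same multiplicative parameters
$$
\hbar=q^{ph},\qquad u_j=q^{pa_j}.
$$
Let $L$ be a variable and $\bl=(1,L,\dots,L^{n-1})^t$. Define the companion matrix $\Mop(z)$ by
\begin{equation}\label{M}
L\,\bl\equiv\Mop(z)\,\bl\quad\text{modulo}\quad\prod_j(1-L/u_j)-z\prod_j(1-\hbar L/u_j).
\end{equation}
The first order systems of the two equations then have matrices $\Mop(z)$ and $\Mop(z^p)$.

\begin{defn}
A matrix $\Fr\in\GL_n(\hat E_p)$ is a Frobenius intertwiner between the systems with parameters $(h,\ba,q^p,z^p)$ and $(ph,p\ba,q,z)$ if
\begin{equation}\label{inter}
\Fr(qz)\,\Mop(z^p)=\Mop(z)\,\Fr(z).
\end{equation}
\end{defn}

\subsection{}
At these parameters the equivariant $K$-theory of $X$ becomes
$$
K=\Omega[L]\big/(L-u_1)\cdots(L-u_n),\qquad L=q^{px}.
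$$
Multiplication by $\gamma\in K$ has the matrix $\mul(\gamma)$ defined by $\gamma\,\bl=\mul(\gamma)\,\bl$. All these matrices commute, and $\Mop(0)=\mul(L)$.

Call $(h,\ba,q)$ \emph{nonresonant} if $q^du_i\ne u_j$ for all $i,j$ and all $d\ge1$. This holds when $q$ is not a root of unity and no $a_i-a_j$ is a nonzero integer. So nonresonant parameters are dense, and the $a_i$ are allowed to coincide. For such parameters the denominators of the vertex functions
$$
V(z)=\sum_{d\ge0}z^d\prod_j\frac{(\hbar L/u_j,q)_d}{(qL/u_j,q)_d},\qquad
V^{(p)}(z)=\sum_{d\ge0}z^{pd}\prod_j\frac{(\hbar L/u_j,q^p)_d}{(q^pL/u_j,q^p)_d}
$$
are invertible in $K$. Here $(w,q)_d=\prod_{0\le i<d}(1-q^iw)$.

Let $\Psi(z)$ be the matrix whose rows are the coordinates of $L^kV(q^kz)$, $0\le k<n$, in the basis $\bl$. Define $\Psi^{(p)}(z)$ from $V^{(p)}$ in the same way. Both matrices equal $1$ at $z=0$. Comparing consecutive coefficients shows that $V$ is killed by $\prod_j(1-LD/u_j)-z\prod_j(1-\hbar LD/u_j)$, and $V^{(p)}$ by this operator with $z^p$ in place of $z$. In matrix form,
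\begin{equation}\label{fund}
\Psi(qz)\,\Mop(0)=\Mop(z)\,\Psi(z),\qquad \Psi^{(p)}(qz)\,\Mop(0)=\Mop(z^p)\,\Psi^{(p)}(z).
\end{equation}

\begin{lem}\label{unique}
For nonresonant parameters and any $\gamma\in K$, the series $\Psi\,\mul(\gamma)\,(\Psi^{(p)})^{-1}$ is the only solution of \eqref{inter} in $\Mat_n(\Omega[[z]])$ with constant term $\mul(\gamma)$.
\end{lem}

\begin{proof}
It is a solution by \eqref{fund}. If $Fz^d$, $d\ge1$, is the lowest term of the difference of two such solutions, then $F\cdot q^d\Mop(0)=\Mop(0)F$. The matrices $q^d\Mop(0)$ and $\Mop(0)$ have no common eigenvalue, so $F=0$.
\end{proof}

\subsection{}
The normalized matrix $\tilde\Psi$ of \cite{Sm} is the fundamental series multiplied on the right by the class
$$
\Phi(h,\ba,x,q,z)=z^x\prod_{j}\frac{(q^h,q)_\infty\,(q^{x+1-a_j},q)_\infty}{(q,q)_\infty\,(q^{x+h-a_j},q)_\infty}.
$$
Hence the series of the introduction is
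\begin{equation}\label{U}
\Fr(h,\ba,q,z)=\Psi(z)\,\mul(\gamma_h)\,\Psi^{(p)}(z)^{-1},\qquad
\gamma_h=\frac{\Phi(ph,p\ba,px,q,z)}{\Phi(h,\ba,x,q^p,z^p)}.
\end{equation}
Taking coordinates in another basis of $K$, such as the basis of fixed points, multiplies $\Psi$ and $\Psi^{(p)}$ on the right by one matrix and conjugates $\mul(\gamma_h)$ by it. This does not change $\Fr$.

The infinite products do not converge $p$-adically, and $\gamma_h$ is defined by interpolation, as in \cite{Sm}. For a positive integer $h$ all but finitely many factors cancel, and
\begin{equation}\label{finite}
\gamma_h=\prod_{j=1}^n\ \prod_{0<i<ph,\ p\nmid i}\frac{1-q^iL/u_j}{1-q^i}.
\end{equation}
For $h\in\Z_p$ one takes the continuous extension. Its existence is part of Proposition \ref{const}.

\section{$p$-adic rings and norms}\label{rings}

From now on $q$ is a formal variable, unless a value is specified.

\subsection{}
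Let $\Lambda=\Z_p[[q-1]]$, with maximal ideal $\mm=(p,q-1)$. The elements $q^c$ and $[c]=\frac{q^c-1}{q-1}$ of $\Lambda$ are continuous functions of $c\in\Z_p$, and $[c]\equiv c \pmod\mm$.

Give $R=\Lambda[[Y]]$ the topology of coefficientwise convergence, that is, the $(p,q-1,Y)$-adic topology. Put
$$
Y_c=[c]+q^cY,\qquad (\tau^cf)(Y)=f(Y_c).
$$
If $Y=[y]$ then $Y_c=[y+c]$, so $\tau^c$ is the translation by $c$; in particular $\tau^cY_{c'}=Y_{c+c'}$. On polynomials $\tau^c$ is defined for all $c\in\Z_p$. For $c\in p\Z_p$ we have $Y_c\equiv Y\pmod\mm$, so $\tau^cf$ is defined for all $f\in R$ and is continuous in $(c,f)$. For $c\notin p\Z_p$ the element $Y_c$ is a unit of $R$. Finally,
\begin{equation}\label{LY}
1-q^cL=(1-q)\,Y_c\qquad\text{when}\qquad L=1+(q-1)Y.
\end{equation}

\subsection{}
For nonzero $f\in\Lambda[[z]]$ put $\|f\|=p^{-s}$, where $s$ is the largest integer such that all coefficients of $f$ lie in $\mm^s$. This is a complete, submultiplicative, ultrametric norm. The norm of a vector is the largest norm of its entries. Let
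$$
S=\text{the closure of }\Lambda\big[z,(1-z)^{-1}\big]\text{ in }\Lambda[[z]].
$$
By the geometric series, an element of $S$ that is congruent to a power of $1-z$ modulo $\mm$ is a unit of $S$. This applies to $1-q^cz$ and to $1-q^cz^p$.

The operators $D\colon z^d\mapsto q^dz^d$ and $\delta\colon z^d\mapsto[d]z^d$ do not increase the norm, and $D=1+(q-1)\delta$. They preserve $S$, because
$$
\delta(ff')=\delta(f)f'+D(f)\,\delta(f'),\qquad \delta\,\frac1{1-z}=\frac{z}{(1-z)(1-qz)}.
$$

\subsection{}\label{special}
On $\Omega[z,(1-z)^{-1}]$ the Gauss norm equals the supremum of the norms of the Taylor coefficients: this is true for polynomials, and multiplication by $1-z$ preserves both norms. Uniform limits of such series are therefore elements of $\hat E_p$.

Now give $q$ a value in $\Omega$ with $|q-1|_p<1$. Elements of $\mm^s$ take values of norm at most $\max(|p|_p,|q-1|_p)^s$. So we obtain a continuous homomorphism
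$$
S\longrightarrow\hat E_p,
$$
which commutes with $D$. The images of one element at two values $q,q'$ differ by at most $|q-q'|_p$ in norm, so the homomorphism is also continuous in $q$.

\section{Construction of the Frobenius intertwiner}

\subsection{}
We prove Smirnov's theorem in the following form.

\begin{thm}\label{main}
The series $\Fr(h,\ba,q,z)$, given by \eqref{U} for nonresonant parameters, extends uniquely to a continuous function of $(h,\ba)\in\Z_p^{n+1}$ and $q\in\Omega$, $0<|q-1|_p<1$, with values in $\GL_n(\hat E_p)$. For all these parameters it is a Frobenius intertwiner between the systems with parameters $(h,\ba,q^p,z^p)$ and $(ph,p\ba,q,z)$. Its constant term is multiplication by the class \eqref{gamma}.
\end{thm}

The extension is needed only because the individual factors of \eqref{U} may have poles at resonant parameters. The value $q=1$ is treated in Section \ref{limit}.

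\subsection{}
We begin with the constant term. Put
$$
A=\prod_{j=1}^nY_{-pa_j},\qquad B=\prod_{j=1}^nY_{ph-pa_j},\qquad g=\prod_{j=1}^n\frac{\tau^{-pa_j}G_h}{G_h(0)},
$$
where $G_h\in R$ is the series of Lemma \ref{interp}, which interpolates $(-1)^{ph}\prod_{0<i<ph,\,p\nmid i}Y_i$. Then $g\in R$ is continuous in $(h,\ba)$, and
\begin{equation}\label{modm}
A\equiv B\equiv Y^n,\qquad g(0)\equiv1\pmod\mm .
\end{equation}

\begin{prop}\label{const}
We have
\begin{equation}\label{funct}
\tau^pg=g\prod_{r=1}^{p-1}\frac{\tau^rB}{\tau^rA}.
\end{equation}
If $q\in\Omega$, $|q-1|_p<1$, then $g([px])$ equals \eqref{gamma} for all $x\in\Z_p$. If moreover $q\ne1$, then $\gamma_h$ exists for all $h\in\Z_p$ and is the value of $g$ at $\frac{L-1}{q-1}\in K$.
\end{prop}

\begin{proof}
Apply $\tau^{-pa_j}$ to \eqref{Gshift} and multiply over $j$ to get \eqref{funct}. The second claim is \eqref{Gvalue} with $y=x-a_j$.

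The eigenvalues $[pa_j]$ of $\frac{L-1}{q-1}$ have norm less than $1$, so substituting this element for $Y$ is a continuous map $R\to K$. When $h$ is a positive integer, it sends $g$ to \eqref{finite}, by \eqref{LY}. Since $g$ is continuous in $h$, the last claim follows.
\end{proof}

Thus $\gamma_h$ is the function \eqref{gamma} evaluated at $q^{px}=L$, which is what is meant by the class \eqref{gamma}. When the $u_j$ are distinct, it is diagonal in the basis of fixed points, with eigenvalues obtained by setting $x=a_1,\dots,a_n$.

\subsection{}
Let $\by=(1,Y,\dots,Y^{n-1})^t$ and define the companion matrix $C(z)$ by
\begin{equation}\label{C}
Y\by\equiv C(z)\,\by\quad\text{modulo}\quad A-zB .
\end{equation}
The leading coefficient of $A-zB$ is $q^{-p(a_1+\dots+a_n)}(1-q^{nph}z)$. So $C(z)$ and $C(z^p)$ have entries in $S$. By \eqref{modm}, both are congruent modulo $\mm$ to the nilpotent Jordan block $J$.

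Let $N=S^n$ be the module of row vectors, with standard basis $e_0,\dots,e_{n-1}$. Define a $\Lambda$-linear operator on $N$ by
$$
\nabla w=\delta w+w(qz)\,C(z^p).
$$
It does not increase the norm. We have $\nabla^ke_0=e_k$ for $k<n$, and $\nabla^ne_0$ is the last row of $C(z^p)$. Therefore
\begin{equation}\label{source}
\big(A(\nabla)-z^pB(\nabla)\big)e_0=0.
\end{equation}
The identity $[r+d]=[r]+q^r[d]$ gives $\nabla z^r=z^r([r]+q^r\nabla)$ for integers $r\ge0$. Hence
\begin{equation}\label{comm}
f(\nabla)\,z^r=z^r\,(\tau^rf)(\nabla)\qquad\text{for } f\in\Lambda[Y].
\end{equation}

Let $N_0\subset N$ consist of the vectors whose entries are series in $z^p$. It is closed, contains $e_0$, and is stable under $\nabla$ and under multiplication by $z^p$.

\begin{lem}\label{contract}
For $w\in N_0$ we have $\|\nabla^nw\|\le\|w\|/p$. Hence $f(\nabla)w$ converges for every $f\in R$, and this makes $N_0$ an $R$-module. On $N_0$, the relation \eqref{comm} with $r=p$ holds for all $f\in R$.
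\end{lem}

\begin{proof}
Since $[pd]$ and $q^{pd}-1$ lie in $\mm$ and $C(z^p)\equiv J$, we have $\|\nabla w-wJ\|\le\|w\|/p$ on $N_0$. By induction $\|\nabla^kw-wJ^k\|\le\|w\|/p$ for all $k$, and $J^n=0$. So $\|\nabla^mw\|\le p^{-\lfloor m/n\rfloor}$, and $f(\nabla)w$ converges and is continuous in $f\in R$. The remaining assertions hold for polynomials, which are dense in $R$.
\end{proof}

\subsection{}
For $0<r<p$ the polynomial $\tau^rA=\prod_jY_{r-pa_j}$ is a unit of $R$. So we can define elements of $R$ by
\begin{equation}\label{gr}
g_0=g,\qquad g_r=g_{r-1}\,\frac{\tau^{r-1}B}{\tau^rA}\qquad(0<r<p).
\end{equation}
With this notation \eqref{funct} gives
\begin{equation}\label{last}
g_{p-1}\cdot\tau^{p-1}B=\tau^pg\cdot B .
\end{equation}

\begin{prop}\label{telescope}
The vector $v=\sum_{r=0}^{p-1}z^rg_r(\nabla)e_0\in N$ satisfies $\big(A(\nabla)-zB(\nabla)\big)v=0$.
\end{prop}

\begin{proof}
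By \eqref{comm}, applied to the polynomials $A$ and $B$,
$$
\big(A(\nabla)-zB(\nabla)\big)v=\sum_{r=0}^{p-1}\Big(z^r\,(g_r\cdot\tau^rA)(\nabla)e_0-z^{r+1}(g_r\cdot\tau^rB)(\nabla)e_0\Big).
$$
By \eqref{gr} only the first and the last term survive. By \eqref{last} and Lemma \ref{contract} their sum is
$$
(gA)(\nabla)e_0-z^p(\tau^pg\cdot B)(\nabla)e_0=g(\nabla)\big(A(\nabla)-z^pB(\nabla)\big)e_0,
$$
which vanishes by \eqref{source}.
\end{proof}

\begin{example}
Let $n=1$, $a_1=0$, $h=1$, $p=2$. Then $g_0=Y_1$ and $g_1=Y_2$. The operator $g_0(\delta)+zg_1(\delta)$ sends $V^{(p)}=\sum_d z^{2d}$ to $\sum_d\big([2d+1]z^{2d}+[2d+2]z^{2d+1}\big)$, which is $V$.
\end{example}

\subsection{}
Let $W(z)\in\Mat_n(S)$ be the matrix with rows $v,\nabla v,\dots,\nabla^{n-1}v$.

\begin{thm}\label{formal}
The matrix $W$ lies in $\GL_n(S)$, is continuous in $(h,\ba)\in\Z_p^{n+1}$, and satisfies
\begin{equation}\label{W}
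\delta W(z)+W(qz)\,C(z^p)=C(z)\,W(z),\qquad W(0)=g\big(C(0)\big).
\end{equation}
\end{thm}

\begin{proof}
The left side of the first equation has rows $\nabla v,\dots,\nabla^nv$. By Proposition \ref{telescope} and \eqref{C}, so does the right side.

For $w\in N$ we have $(\nabla w)(0)=w(0)C(0)$. So $(\nabla^kv)(0)=e_0\,g(C(0))\,C(0)^k=e_k\,g(C(0))$ for $k<n$, which is the second equation.

For $r>0$ the series $g_r$ is a multiple of $B$, and $B(\nabla)e_0\equiv e_0J^n=0$ modulo $\mm$. Thus $\nabla^kv\equiv\nabla^kg(\nabla)e_0\equiv e_k\,g(J)$, that is, $W\equiv g(J)$. Hence $\det W\equiv g(0)^n\equiv1$, and $\det W$ is a unit of $S$.

Finally, $C(z^p)$ and the coefficients of the $g_r$ are continuous in $(h,\ba)$, and by Lemma \ref{contract} the series $g_r(\nabla)e_0$ converge uniformly in $(h,\ba)$. So $W$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Give $q$ a value with $0<|q-1|_p<1$. By Section \ref{special}, $W$ becomes an element of $\GL_n(\hat E_p)$ which is continuous in $(h,\ba,q)$. Multiply the first equation of \eqref{W} by $q-1$ and add $W(z)$:
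$$
W(qz)\big(1+(q-1)C(z^p)\big)=\big(1+(q-1)C(z)\big)W(z).
$$
Put $L=1+(q-1)Y$ and write $\bl=Z\by$. The matrix $Z$ is triangular with diagonal entries $(q-1)^k$, and does not depend on $z$. By \eqref{LY} the modulus in \eqref{M} is $(1-q)^n(A-zB)$, so
$$
\Mop(z)=Z\big(1+(q-1)C(z)\big)Z^{-1}.
$$
It follows that $ZWZ^{-1}\in\GL_n(\hat E_p)$ satisfies \eqref{inter}. By \eqref{W} and Proposition \ref{const}, its constant term is
$$
g\Big(\frac{\Mop(0)-1}{q-1}\Big)=\mul(\gamma_h),
$$
the matrix of multiplication by \eqref{gamma}. For nonresonant parameters Lemma \ref{unique} now gives
$$
\Fr(h,\ba,q,z)=Z\,W(z)\,Z^{-1}.
$$
These parameters are dense, so the right side is the unique continuous extension of the left side. \qed

\section{Specialization to cohomology}\label{limit}

The matrix $Z$ degenerates at $q=1$, but $W$ does not, so no limit has to be taken. At $q=1$ we have $\delta=z\frac{d}{dz}$ and $Y_c=Y+c$. The matrices $C(z)$ and $C(z^p)$ become the companion matrices of
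$$
\prod_j(\delta-pa_j)-z\prod_j(\delta+ph-pa_j)\quad\text{and}\quad\prod_j(\delta-pa_j)-z^p\prod_j(\delta+ph-pa_j).
$$
The first is the hypergeometric differential operator with parameters $(ph,p\ba,z)$. The second is $p^n$ times the one with parameters $(h,\ba,z^p)$. The ring $S$ maps to the completion $E_p$ of $\Q(z)$ for the Gauss norm, and $\Gamma_{p,1}$ is Morita's function $\Gamma_p$. Theorem \ref{formal} and Proposition \ref{const} therefore contain Dwork's intertwiner, in the form given in \cite[Section 6]{Sm}.

\begin{cor}
For all $(h,\ba)\in\Z_p^{n+1}$ the matrix $W|_{q=1}$ lies in $\GL_n(E_p)$ and satisfies $z\frac{dW}{dz}=C(z)W-WC(z^p)$. Its constant term is multiplication by the class \eqref{gamma}, with $\Gamma_p$ in place of $\Gamma_{p,q}$, on $\Q_p[x]/\prod_j(x-a_j)$ in the basis of powers of $px$.
\end{cor}

\section{A numerical example}

As a check, which is not part of the proof, we recover by hand a matrix found by computer in \cite[Section 8]{Sm}. Take $n=2$, $p=3$, $q=4$, $h=\frac12$, $\ba=(\frac15,0)$. Then $g\equiv1-Y^2\pmod3$ and $g(0)\equiv1\pmod9$. We write congruences of vectors with one modulus for each entry. On $N_0$ the operator $\nabla$ takes vectors that vanish modulo $(3^k,3^{k-1})$ to vectors that vanish modulo $(3^{k+1},3^k)$. By \eqref{source},
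$$
(1-z^3)\,B(\nabla)e_0=(B-A)(\nabla)e_0\equiv(0,3)\mod(27,9).
$$
Hence $v\equiv(1,0)$ modulo $(9,3)$, and
$$
\nabla v\equiv e_1+(z+2z^2)\,B(\nabla)e_0\equiv\Big(0,\ 1+\frac{3z}{(1-z)^2}\Big)\mod(27,9).
$$
The matrix $Q=\left(\begin{smallmatrix}1&1\\ {[3a_1]}&0\end{smallmatrix}\right)$ diagonalizes $C(0)$, so it passes to the basis of fixed points. We find
$$
(1-z)^2\,Q^{-1}WQ\equiv\begin{pmatrix}1+z+z^2&0\\ 6z&1+7z+z^2\end{pmatrix}\pmod9 .
$$
This is the matrix obtained in Step 3 of that computation up to order $z^{20}$.

\appendix

\section{Interpolation of $q$-gamma ratios}

\subsection{The function $\Gamma_{p,q}$}
Let $q\in\Omega$ with $|q-1|_p<1$. Koblitz \cite{Ko} proved that the function
$$
\Gamma_{p,q}(m)=(-1)^m\prod_{0<i<m,\ p\nmid i}[i]
$$
of a positive integer $m$ has a continuous extension to $\Z_p$. The case $q=1$ is due to Morita \cite{Mo}. All values have norm $1$.

\subsection{The series $G_h$}
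We use the notation of Section \ref{rings}.

\begin{lem}\label{interp}
The polynomials $G_h=(-1)^{ph}\prod_{0<i<ph,\ p\nmid i}Y_i$, $h=1,2,\dots$, extend to a continuous map $h\mapsto G_h$ from $\Z_p$ to $R$. It satisfies $G_h(0)\equiv1\pmod\mm$ and
\begin{equation}\label{Gshift}
\tau^pG_h=G_h\prod_{r=1}^{p-1}\frac{Y_{ph+r}}{Y_r}.
\end{equation}
For $q\in\Omega$ with $|q-1|_p<1$ and $y,h\in\Z_p$ we have
\begin{equation}\label{Gvalue}
G_h([py])=\frac{\Gamma_{p,q}(py+ph)}{\Gamma_{p,q}(py)},\qquad G_h(0)=\Gamma_{p,q}(ph).
\end{equation}
\end{lem}

\begin{proof}
Consider the $\Lambda$-linear operator $\mathcal Tf=G_1\cdot\tau^pf$ on $R$. For a positive integer $h$,
\begin{equation}\label{binom}
G_h=\mathcal T^h1=\sum_{k\ge0}\binom hk(\mathcal T-1)^k\,1 .
\end{equation}
Let $I_k$ be the sum of the ideals $Y^i\mm^jR$ with $i+2j\ge k$. These ideals define the topology of $R$. Since $\tau^pY-Y\in\mm R\subset I_2$, we have $(\tau^p-1)I_k\subset I_{k+1}$. By Wilson's theorem $G_1\equiv(-1)^p(p-1)!\equiv1$ modulo $I_1$, also for $p=2$. Therefore $(\mathcal T-1)I_k\subset I_{k+1}$.

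So the $k$-th term of \eqref{binom} lies in $I_k$ for every $h\in\Z_p$. The series converges uniformly in $h$ and defines a continuous extension with values in $1+I_1$. For positive integers $h$ and $y$, the identities \eqref{Gshift} and \eqref{Gvalue} are read off from the finite products. They extend to $\Z_p$ by continuity.
\end{proof}

\end{document}
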